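\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fX}{\mathfrak X}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ran}{Ran}
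\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Semibounded dilations]{Semibounded Hamiltonians and exact
solutions of the Lindblad equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum dynamical semigroups, Hamiltonian dilations, exponential
decay, stable laws, Bernoulli factories}

\begin{abstract}
We prove that a quantum dynamical semigroup of a finite-level system is the
exact reduced dynamics of a Hamiltonian bounded from below if and only if it has
a faithful stationary state and its generator is the sum of a commutator and a
Poisson collision term. We also show that the first condition alone decides the
question at late times and the second alone at early times. In particular, a
generic Lindblad equation can hold exactly in a world with energy bounded from
below, while purely thermal relaxation of a two-level system at finite
temperature cannot.
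\end{abstract}

\maketitle

\part{Dilations with energy bounded from below}

\section{Introduction}\label{intro}

By the theorem of Gorini, Kossakowski, Sudarshan and Lindblad \cite{GKS,Lin}, a
continuous semigroup $\Phi_t=e^{t\cL}$ of quantum channels on the $d\times d$
matrices has a generator of the form
\begin{equation}\label{gkls}
\cL(\rho)=-i[H,\rho]+\sum_k L_k\rho L_k^*-\tfrac12(A\rho+\rho A),
\qquad A=\sum_kL_k^*L_k,
\end{equation}
with $H=H^*$. Every such semigroup is the reduced dynamics of a closed system.
That is, there are a Hilbert space $\cE$, a density operator $\omega$ in $\cE$
and a self-adjoint operator $\bbH$ in $\bbC^d\otimes\cE$ such that
\begin{equation}\label{red}
\Phi_t(\rho)=\tr_\cE\big(e^{-it\bbH}(\rho\otimes\omega)e^{it\bbH}\big)
\end{equation}
for all $t\ge0$ (see \cite{HP,Greg}).

In the standard construction the spectrum of $\bbH$ is the whole real axis, so
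the closed system has no lowest energy. For the decay of a single state this
cannot be helped. Khalfin \cite{Kh} showed that an exponentially decaying
survival amplitude is incompatible with a semibounded Hamiltonian (see also
\cite{Wil,Sinha}). For this reason the Lindblad equation is commonly regarded as
necessarily approximate.

For open systems, however, only partial results are available. Beau, Kiukas,
Egusquiza and del Campo \cite{BKED} carried Khalfin's long-time argument over to
the survival probability of a subsystem. A bounded $\bbH$ can produce no
dissipative semigroup, see \cite{vE}. On the other hand, Burgarth and Facchi
\cite{BF} found a non-negative Hamiltonian which gives exactly exponential
dephasing of a two-level system (see \cite{BFH} for more on such dilations).
These results leave the following problems open.

\smallskip
(I) {\it Characterize the generators $\cL$ for which \eqref{red} holds for all
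$t\ge0$ with a Hamiltonian $\bbH$ bounded from below.}

(II) {\it Do the same when \eqref{red} is required only $a)$ for $0\le t\le T$,
or $b)$ for $t\ge T$.}
\smallskip

As far as we know, neither problem has been solved even for $d=2$. The positive
examples known to us are of the dephasing type.

In this paper we give a {\it complete solution of both problems} for every finite
$d$ (Theorem \ref{main}). The answer to (II) $a)$ is that $\cL$ must be of
{\it Poisson type},
\begin{equation}\label{poisson}
\cL=-i[H',\cdot\,]+\gamma(\Psi-\id),
\end{equation}
where $H'$ is Hermitian, $\gamma\ge0$ and $\Psi$ is a channel. In terms of
\eqref{gkls} this is the linear condition $A\in\Span\{I,L_k,L_k^*\}$. The answer
to (II) $b)$ is that $\Phi_t$ must have a stationary state of full rank. The
answer to (I) is that both conditions must hold. The necessity of the second
condition is essentially the argument of \cite{Kh,BKED}. The necessity of the
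first one and all the sufficiency statements are, to our knowledge, new.

Our starting point is an idea of Makarov and Tsekanovski\u{\i}
\cite[Sec.~15.3]{MT}, who recognized exponential decay under continuous
monitoring as the $1$-stable limit theorem. If the energy distribution of a state
has the tails $(1\pm\beta)\sigma/(\pi\lambda)$, then the limit law has the
characteristic function
\begin{equation}\label{stable}
\exp\Big(-\sigma|t|\Big(1+i\beta\,\frac2\pi\,\frac t{|t|}\log|t|\Big)\Big),
\end{equation}
and the truncated mean energy diverges logarithmically. A Hamiltonian bounded
from below forces $\beta=1$. For a single state this is harmless, because the
logarithmic term in \eqref{stable} is a phase. For an open system the survival
amplitude is a matrix, and the role of $2\sigma$ passes to the matrix $A$. The
logarithmic term is then a rotation of the system, which can be observed unless
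it is absorbed by the operators $I$, $L_k$, $L_k^*$. This is the origin of
\eqref{poisson}.

Conversely, a scalar resonant state with $\beta=1$ suffices to build all the
dilations. We use it as a coin whose bias records the time, and we simulate the
semigroup exactly by tossing a random number of such coins. The coin is in
essence the example of \cite{BF}. The simulation adapts to channels the Bernoulli
factory of Keane and O'Brien \cite{KO}. The idea of selecting a channel by means
of a quantum state goes back to \cite{NC}.

The material is arranged in the following way.

$\bullet$ Section \ref{prelim} contains the definitions and the linear criterion
for \eqref{poisson}.

$\bullet$ In Sections \ref{early} and \ref{late} we obtain the obstructions at
early and at late times (Theorems \ref{logthm} and \ref{khalfin}).

$\bullet$ In Section \ref{clock} we introduce the model clock. In Section
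\ref{factory} we use it to realize a large class of families of channels, which
need not be semigroups (Theorem \ref{program}).

$\bullet$ In Section \ref{mainsec} we solve Problems (I) and (II), and in Section
\ref{appl} we apply the result to the standard models.

Appendix \ref{app} proves two facts on Kraus operators of a semigroup.

{\it Notation.} We write $\bbM$ for the algebra of complex $d\times d$ matrices,
$I$ for its unit, and $\id$ for the identity map on $\bbM$. Inner products are
linear in the first argument. A channel is a completely positive trace preserving
map on $\bbM$. For linear maps on $\bbM$, the inequality $\Theta\ge\Theta'$ means
that $\Theta-\Theta'$ is completely positive.

\section{Preliminaries and definitions}\label{prelim}

Any linear map $\Theta$ on $\bbM$ can be written as
$\Theta(\rho)=\sum_aX_a\rho Y_a^*$. Given linear functionals $\ell$ and $m$ on
$\bbM$, set
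\[
\Theta[\ell,m]=\sum_a\ell(X_a)\overline{m(Y_a)}.
\]
This sesquilinear form depends only on $\Theta$, since its values on the
coordinate functionals are the entries of the Choi matrix. By Choi's theorem
\cite{Choi}, $\Theta$ is completely positive if and only if the form is
non-negative. In that case $\Theta(\rho)=\sum_aK_a\rho K_a^*$ with at most $d^2$
terms. The {\it Kraus space} $\cK(\Theta)=\Span\{K_a\}$ does not depend on the
representation, because $\ell$ vanishes on it if and only if
$\Theta[\ell,\ell]=0$.

\begin{hypothesis}\label{hyp}
Assume that $\Phi_t=e^{t\cL}$, $t\ge0$, where $\cL$ is given by \eqref{gkls}. Set
\[
G=-iH-\tfrac12A,\qquad \cS=\Span\{I,L_k,L_k^*\},\qquad
U_t(\rho)=e^{-itH}\rho\, e^{itH}.
\]
\end{hypothesis}

Since $\cL(\rho)=G\rho+\rho G^*+\sum_kL_k\rho L_k^*$, we have
\begin{equation}\label{Lform}
\cL[\ell,m]=\ell(G)\overline{m(I)}+\ell(I)\overline{m(G)}
+\sum_k\ell(L_k)\overline{m(L_k)}.
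\end{equation}

\begin{definition}
A triple $(\cE,\omega,\bbH)$ is a {\it dilation} of $\Phi_t$ on an interval
$J\subset[0,\infty)$ if \eqref{red} holds for all $t\in J$. The dilation is
{\it semibounded} if $\bbH$ is bounded from below. A state $\rho_*$ is
{\it faithful} if $\rho_*$ is positive definite, and {\it stationary} if
$\cL(\rho_*)=0$.
\end{definition}

We may always assume that $\omega$ is a pure state, given by a unit vector
$\Omega$. Indeed, one can purify $\omega$ and replace $\bbH$ by $\bbH\otimes I$,
which changes neither the reduced dynamics nor the spectrum.

\begin{lemma}\label{criterion}
Assume Hypothesis \ref{hyp}. Then $\cL$ is of Poisson type \eqref{poisson} if and
only if $A\in\cS$.
\end{lemma}

\begin{proof}
Suppose that $A\in\cS$. Since $A$ is Hermitian, there are $c_k\in\bbC$ such that
$A+\sum_k(\overline{c_k}L_k+c_kL_k^*)$ is a scalar. The substitution
\[
L_k'=L_k+c_kI,\qquad
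G'=G-\sum_k\big(\overline{c_k}L_k+\tfrac12|c_k|^2I\big)
\]
does not change $\cL$, and $-G'-G'^*=\sum_kL_k'^*L_k'=\gamma I$ for some
$\gamma\ge0$. Hence $G'=-iH'-\frac\gamma2I$ with $H'$ Hermitian. Now
\eqref{poisson} holds with $\gamma\Psi(\rho)=\sum_kL_k'\rho L_k'^*$ (take
$\Psi=\id$ if $\gamma=0$).

Conversely, a generator of Poisson type has a representation \eqref{gkls} with
scalar $A$. So it suffices to see that the condition $A\in\cS$ depends only on
$\cL$. If $\ell(I)=0$, then $\cL[\ell,\ell]=\sum_k|\ell(L_k)|^2$. Therefore $\cL$
determines the space $\cS_0=\Span\{I,L_k\}$, and with it $\cS$. If $\ell$
vanishes on $\cS_0$ and $m(I)=1$, then $\cL[\ell,m]=\ell(G)$. Thus $\cL$
determines $G$ modulo $\cS_0$, and $A=-G-G^*$ modulo $\cS$.
\end{proof}

\section{Early times and the logarithmic divergence of the energy}\label{early}

Let $(\cE,\Omega,\bbH)$ be a dilation, and let $E_\bbH$ be the spectral measure
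of $\bbH$. Define the matrix-valued measure $\mu$ and the {\it survival matrix}
$C(t)$ by
\[
(\mu(\delta)\psi,\chi)=(E_\bbH(\delta)\,\psi\otimes\Omega,\chi\otimes\Omega),
\qquad C(t)=\int_\bbR e^{-it\lambda}\,d\mu(\lambda).
\]
Clearly, $C(t)$ is a continuous family of contractions and $C(-t)=C(t)^*$.

The semigroup does not determine $C(t)$. It does determine some of its components
to first order.

\begin{lemma}\label{survival}
Assume Hypothesis \ref{hyp}, and let $(\cE,\Omega,\bbH)$ be a dilation on $[0,T]$,
$T>0$. If a linear functional $\ell$ vanishes on $\cS$, then
\begin{equation}\label{kink}
\ell(C(t))=-i\ell(H)\,t-\tfrac12\ell(A)\,|t|+o(|t|)\quad\text{as }t\to0.
\end{equation}
\end{lemma}

\begin{proof}
Choose an orthonormal basis $\{\xi_a\}$ in $\cE$ and write
\[
e^{-it\bbH}(\psi\otimes\Omega)=\sum_aK_a(t)\psi\otimes\xi_a,\qquad
v_m(t)=\sum_am(K_a(t))\,\xi_a\in\cE,
\]
where $m$ is any linear functional on $\bbM$. The vector $v_m(t)$ is continuous
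in $t$, and
\[
v_m(0)=m(I)\Omega,\qquad (v_m(t),\Omega)=m(C(t)).
\]
For $0\le t\le T$ the $K_a(t)$ are Kraus operators of $\Phi_t$, so that
\begin{equation}\label{gram}
(v_\ell(t),v_m(t))=\Phi_t[\ell,m]
=\ell(I)\overline{m(I)}+t\,\cL[\ell,m]+O(t^2).
\end{equation}
Fix $m$ with $m(I)=1$. Since $\ell$ vanishes on $I$ and on all $L_k$, formulas
\eqref{Lform} and \eqref{gram} give
\[
\|v_\ell(t)\|=O(t),\qquad (v_\ell(t),v_m(t))=t\,\ell(G)+O(t^2).
\]
Moreover, $v_m(t)\to\Omega$. Therefore
\[
\ell(C(t))=(v_\ell,v_m)+(v_\ell,\Omega-v_m)=t\,\ell(G)+o(t)
\quad\text{as }t\downarrow0.
\]
The functional $X\mapsto\overline{\ell(X^*)}$ also vanishes on $\cS$. The same
formula for this functional reads $\ell(C(-t))=t\,\ell(G^*)+o(t)$ as
$t\downarrow0$. Together the two formulas give \eqref{kink}.
\end{proof}

The next theorem is a matrix counterpart of the logarithmic divergence of the
truncated energy in \cite[Sec.~15.3]{MT}. It says that the components of $\mu$
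considered above have skewness $\beta=0$.

\begin{theorem}\label{logthm}
Under the hypotheses of Lemma \ref{survival}, for either choice of the sign,
\begin{equation}\label{logdiv}
\lim_{\varepsilon\downarrow0}\frac1{\log(1/\varepsilon)}
\int_{\pm\lambda>0}|\lambda|\,e^{-\varepsilon|\lambda|}\,\ell(d\mu(\lambda))
=\frac{\ell(A)}{2\pi}.
\end{equation}
In particular, if $\cL$ is not of Poisson type, then $\bbH$ is bounded neither
from below nor from above.
\end{theorem}

\begin{proof}
By the residue theorem,
\[
\int_\bbR\frac{e^{-it\lambda}\,dt}{(t\pm i\varepsilon)^2}=
\begin{cases}-2\pi|\lambda|e^{-\varepsilon|\lambda|},&\pm\lambda>0,\\
0,&\text{otherwise}.\end{cases}
\]
Hence, by Fubini's theorem, the integral in \eqref{logdiv} equals
\[
-\frac1{2\pi}\int_\bbR\frac{\ell(C(t))}{(t\pm i\varepsilon)^2}\,dt .
\]
The region $|t|>1$ contributes $O(1)$. Next,
\[
\int_{-1}^1\frac{t\,dt}{(t\pm i\varepsilon)^2}=O(1),\qquad
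\int_{-1}^1\frac{|t|\,dt}{(t\pm i\varepsilon)^2}
=2\int_0^1\frac{t(t^2-\varepsilon^2)}{(t^2+\varepsilon^2)^2}\,dt
=2\log\frac1\varepsilon+O(1).
\]
Since $|t\pm i\varepsilon|^2=t^2+\varepsilon^2$, the remainder in \eqref{kink}
contributes $o(\log(1/\varepsilon))$. This proves \eqref{logdiv}.

If $\cL$ is not of Poisson type, then by Lemma \ref{criterion} we can choose
$\ell$ vanishing on $\cS$ with $\ell(A)\ne0$. If $\bbH$ were bounded from below
(above), the integral over $\lambda<0$ (over $\lambda>0$) would stay bounded as
$\varepsilon\downarrow0$. This contradicts \eqref{logdiv}.
\end{proof}

\begin{remark}\label{onlyslope}
The semigroup law was used only through the expansion
$\Phi_t=\id+t\cL+O(t^2)$. The theorem therefore applies to any reduced dynamics
with such an expansion, Markovian or not.
\end{remark}

\section{Late times and stationary states}\label{late}

The following result is a version of the argument in \cite{Kh,BKED}.

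\begin{theorem}\label{khalfin}
Assume Hypothesis \ref{hyp} and suppose that $\Phi_t$ has no faithful stationary
state. Then $\spec(\bbH)=\bbR$ for every dilation on $[T,\infty)$.
\end{theorem}

\begin{proof}
The semigroup $\Phi_t$ is bounded. Therefore the eigenvalues of $\cL$ lie in the
closed left half-plane, and those on the imaginary axis are semisimple. The time
average of $\Phi_t(I/d)$ is a stationary state. By the hypothesis, the orthogonal
projection $Q$ onto its kernel is not zero.

The non-negative function $p(t)=\tr(Q\Phi_t(I))$ has zero time average. It is the
sum of a trigonometric polynomial and a term $O(e^{-\delta t})$ with $\delta>0$.
By almost periodicity the polynomial is non-negative. Having zero mean, it
vanishes, so $p(t)=O(e^{-\delta t})$.

Take a unit vector $\psi\in\Ran Q$. For $t\ge T$,
\[
|(C(t)\psi,\psi)|^2\le\|(Q\otimes I)e^{-it\bbH}(\psi\otimes\Omega)\|^2\le p(t).
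\]
Since $C(-t)=C(t)^*$, the Fourier transform of the probability measure
$(d\mu\,\psi,\psi)$ decays exponentially in both directions. This measure thus
has a real-analytic density which is not identically zero, and its support is
$\bbR$.
\end{proof}

\section{The model clock}\label{clock}

\begin{definition}\label{progdef}
A family of channels $\Lambda_t$, $t\ge0$, is {\it programmable} if there are
\begin{itemize}
\item[(a)] a separable Hilbert space $\cC$, a self-adjoint operator $h\ge0$ in
$\cC$ and a unit vector $f\in\cC$ (the {\it clock}),
\item[(b)] at most countably many mutually orthogonal projections $P_j$ with
$\sum_jP_j=I_\cC$, and channels $\Theta_j$,
\end{itemize}
such that
\[
\Lambda_t=\sum_j\|P_je^{-ith}f\|^2\,\Theta_j,\qquad t\ge0.
\]
\end{definition}

\begin{lemma}\label{dilate}
Suppose that $\Lambda_t$ is programmable and $\Lambda_0=\id$. Let $H$ be a
Hermitian matrix and $U_t(\rho)=e^{-itH}\rho e^{itH}$. Then the family
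$\Lambda_t\circ U_t$ has a semibounded dilation on $[0,\infty)$.
\end{lemma}

\begin{proof}
Write $\Theta_j(\rho)=\sum_{a=1}^{d^2}K_{ja}\rho K_{ja}^*$. If $P_jf\ne0$, then
$\cK(\Theta_j)\subset\cK(\Lambda_0)=\bbC I$, so $\Theta_j=\id$. For such $j$ we
choose $K_{j1}=I$ and $K_{ja}=0$ for $a>1$.

Set $\cE=\cC\otimes\bbC^{d^2}$ and $\Omega=f\otimes e_1$. The operator
\[
W(\psi\otimes g)=\sum_{j,a}K_{ja}\psi\otimes P_jg\otimes e_a
\]
is an isometry from $\bbC^d\otimes\cC$ to $\bbC^d\otimes\cE$, and
$W(\psi\otimes f)=\psi\otimes\Omega$. Let $\bbH$ be equal to
$W(H\otimes I+I\otimes h)W^*$ on $\Ran W$ and to zero on the orthogonal
complement. Then $\bbH$ is self-adjoint and bounded from below, and
\[
e^{-it\bbH}(\psi\otimes\Omega)
=\sum_{j,a}K_{ja}e^{-itH}\psi\otimes P_je^{-ith}f\otimes e_a .
\]
The vectors $P_je^{-ith}f\otimes e_a$ are mutually orthogonal. Taking the partial
trace, we obtain $\Lambda_t\circ U_t$.
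\end{proof}

The basic clock is the following one (cf.\ \cite{BF}). Let
\[
\cC_0=L^2\Big((0,\infty),\frac{2\,d\lambda}{\pi(1+\lambda^2)}\Big)\otimes\bbC^2,
\qquad h_0=\begin{pmatrix}0&0\\0&\lambda\end{pmatrix},\qquad
f_0=\frac1{\sqrt2}\begin{pmatrix}1\\1\end{pmatrix}.
\]
The energy distribution of $f_0$ has the one-sided tail $1/(\pi\lambda)$. Thus
$f_0$ is a resonant state in the sense of \cite{MT}, with $\beta=1$. Let $R$ be
the orthogonal projection onto the multiples of $(1,-1)^T$ in the second factor.
For $t\ge0$,
\begin{equation}\label{coin}
\|Re^{-ith_0}f_0\|^2=\int_0^\infty\frac{1-\cos t\lambda}{2}\,
\frac{2\,d\lambda}{\pi(1+\lambda^2)}=\frac{1-e^{-t}}2=:x(t).
\end{equation}
We think of this clock as a coin which shows heads with probability $x(t)$. Put
\[
b_{n,k}(x)=\binom nkx^k(1-x)^{n-k}.
\]

\begin{lemma}\label{closure}
The following families are programmable:
\begin{itemize}
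\item[(i)] constant families;
\item[(ii)] countable convex combinations $\sum_nw_n\Lambda^n_t$ of programmable
families, with weights independent of $t$;
\item[(iii)] the sums $\sum_{k=0}^nb_{n,k}(x(t))\Lambda^k_t$, where
$\Lambda^0,\dots,\Lambda^n$ are programmable.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) take $\cC=\bbC$ and $h=0$. For (ii) take the orthogonal sum of the clocks
and the vector $\bigoplus_n\sqrt{w_n}f_n$.

For (iii) take the tensor product of $n$ coins and of the clocks of
$\Lambda^0,\dots,\Lambda^n$. Its Hamiltonian is a finite sum of commuting
non-negative operators. Let $R_k$ be the projection onto the event that exactly
$k$ coins show heads, and let $P^k_j$, $\Theta^k_j$ be the data of $\Lambda^k$.
The projections $R_kP_j^k$ are mutually orthogonal and sum to the identity.
Assign the channel $\Theta_j^k$ to $R_kP_j^k$ and use \eqref{coin}.
\end{proof}

\section{Programmable families of channels}\label{factory}

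The map $t\mapsto x(t)$ is a homeomorphism of $[0,\infty]$ onto $[0,\frac12]$.
In this section we use $x$ as the parameter and write $\Lambda(x)$ for
$\Lambda_t$.

Fix a linear subspace $\cM\subset\bbM$ containing $I$. Let $\fX$ be the real
affine space of the trace preserving and Hermiticity preserving maps
$\rho\mapsto\sum_aX_a\rho Y_a^*$ with $X_a,Y_a\in\cM$. For $\Theta\in\fX$, the
form $\Theta[\cdot,\cdot]$ can be regarded as a Hermitian form on the dual space
of $\cM$. Denote by $\fK$ the compact convex set of channels in $\fX$, and put
\[
\fK^\circ=\{\Theta\in\fK:\ \cK(\Theta)=\cM\}.
\]
The set $\fK^\circ$ consists of the elements whose form is positive definite, so
it is open in $\fX$. If $\Theta\in\fK^\circ$, $\Theta'\in\fX$ and
$\Theta'\ge c\,\Theta$ with $c>0$, then $\Theta'\in\fK^\circ$. We fix any norm on
the linear maps on $\bbM$.

We begin with curves that avoid the boundary. The iteration in the proof is
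modeled on \cite{KO}.

\begin{lemma}\label{interior}
Every continuous family $\Lambda:[0,\frac12]\to\fK^\circ$ is programmable.
\end{lemma}

\begin{proof}
Extend $\Lambda$ to $[0,1]$ by a constant. By compactness there is an $r>0$ such
that the closed ball of radius $r$ in $\fX$ around each $\Lambda(x)$ lies in
$\fK$.

Set $\Gamma_1=\Lambda$. Given a continuous $\Gamma_n:[0,1]\to\fK$, use
Bernstein's approximation theorem to choose $m$ so large that
\[
B_n(x)=\sum_{k=0}^mb_{m,k}(x)\,\Gamma_n(k/m)
\quad\text{satisfies}\quad \sup_x\|B_n(x)-\Gamma_n(x)\|\le2^{-n}r,
\]
and put $\Gamma_{n+1}=2\Gamma_n-B_n$. Then $\Gamma_{n+1}(x)\in\fX$ and
$\|\Gamma_{n+1}(x)-\Lambda(x)\|\le\sum_{j\le n}2^{-j}r<r$. Hence $\Gamma_{n+1}$
takes values in $\fK$, and the construction continues. We obtain
\[
\Lambda=\sum_{j=1}^n2^{-j}B_j+2^{-n}\Gamma_{n+1},\quad\text{and so}\quad
\Lambda=\sum_{j=1}^\infty2^{-j}B_j .
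\]
It remains to apply Lemma \ref{closure}.
\end{proof}

Next we allow the curve to start at $\id$, provided that it leaves this point
along a straight segment. Given $\Theta\in\fK^\circ$, $0<c\le\frac12$ and an
integer $N\ge1$, put
\begin{equation}\label{segment}
S(x)=\id+c\,x^N(\Theta-\id).
\end{equation}

\begin{lemma}\label{straight}
Let $\Lambda:[0,\frac12]\to\fK$ be continuous. Suppose that
$\Lambda(x)\in\fK^\circ$ for $x>0$, and that $\Lambda=S$ on an interval $[0,x_1]$,
$x_1>0$. Then $\Lambda$ is programmable.
\end{lemma}

\begin{proof}
For $n\ge N$ let $q_n(x)=\sum_{k\ge N}b_{n,k}(x)$ be the probability of at least
$N$ heads in $n$ tosses. Define
\[
\Gamma(x)=\id+\frac{\Lambda(x)-\id}{q_n(x)}\in\fX,\qquad x>0.
\]
The polynomial $q_n$ is divisible by $x^N$, and $q_n(x)\ge x^N$. Therefore, on
$[0,x_1]$,
\[
\Gamma(x)=\id+\frac{c\,x^N}{q_n(x)}(\Theta-\id),
\]
where the coefficient is continuous up to $x=0$ and takes values in $(0,1]$. So
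$\Gamma(x)\in\fK^\circ$ there. On $[x_1,\frac12]$ we have $q_n\to1$, and hence
$\Gamma\to\Lambda$, uniformly as $n\to\infty$. Thus $\Gamma$ takes all its values
in $\fK^\circ$ if $n$ is large. By Lemma \ref{interior} it is programmable. Finally,
\[
\Lambda(x)=\sum_{k<N}b_{n,k}(x)\,\id+\sum_{k\ge N}b_{n,k}(x)\,\Gamma(x),
\]
and Lemma \ref{closure} (iii) applies.
\end{proof}

The general case is reduced to this one by a dyadic decomposition near $x=0$.
The piece responsible for the scale $2^{-j}$ receives a weight of order $2^{-j}$.

\begin{theorem}\label{program}
Let $\Lambda:[0,\frac12]\to\fK$ be continuous, with $\Lambda(x)\in\fK^\circ$ for
$x>0$. Suppose that for some $\Theta\in\fK^\circ$, some $C,c>0$ and some integer
$N\ge1$,
\begin{equation}\label{twobounds}
\Lambda(x)\ge(1-Cx)\,\id\quad\text{and}\quad\Lambda(x)\ge c\,x^N\Theta
\end{equation}
for all sufficiently small $x\ge0$. Then $\Lambda(0)=\id$ and $\Lambda$ is
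programmable.
\end{theorem}

\begin{proof}
The map $\Lambda(0)-\id$ is completely positive and annihilates the trace, so it
is zero.

Add the inequalities \eqref{twobounds} with the weights $1-x$ and $x$. After
renaming $C$ and $N$ and decreasing $c$, we may assume that $c\le\frac12$ and
\[
\Lambda(x)\ge(1-Cx)\,\id+c\,x^N\Theta,\qquad 0\le x\le x_0,
\]
where $0<x_0\le\min\{\frac12,\frac1{4C}\}$. Let $S$ be given by \eqref{segment}
and put $D=\Lambda-S$. Then $D(0)=0$ and
\begin{equation}\label{DS}
D(x)\ge-Cx\,\id\ \ \text{on }[0,x_0],\qquad
S(x)\ge\tfrac12\,\id+c\,x^N\Theta\ \ \text{on }[0,\tfrac12].
\end{equation}

Choose a continuous non-increasing function $\chi$ equal to $1$ on $[0,1]$ and to
$0$ on $[2,\infty)$. The functions $\varphi_j(x)=\chi(2^jx)-\chi(2^{j+1}x)$ take
values in $[0,1]$ and are supported in $[2^{-j-1},2^{1-j}]$. Moreover,
$\sum_{j\ge m}\varphi_j(x)=\chi(2^mx)$ for $x>0$. Set
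\[
w_j=4C\,2^{-j},\qquad w=\sum_{j\ge m}w_j=8C\,2^{-m},
\]
where $m$ is so large that $2^{1-m}\le x_0$ and $w\le\frac12$. Define
\[
\Lambda^j=S+\frac{\varphi_j}{w_j}\,D\quad(j\ge m),\qquad
\Lambda^{\rm rem}=S+\frac{1-\chi(2^mx)}{1-w}\,D .
\]
These are continuous families in $\fX$, each of which coincides with $S$ near
$x=0$, and
\begin{equation}\label{mix}
\Lambda=(1-w)\Lambda^{\rm rem}+\sum_{j\ge m}w_j\Lambda^j .
\end{equation}

On the support of $\varphi_j$ we have $x\le x_0$ and $Cx/w_j\le\frac12$. By
\eqref{DS}, $\Lambda^j(x)\ge c\,x^N\Theta$ for all $x$. Similarly, for $x\le x_0$,
\[
\Lambda^{\rm rem}(x)\ge S(x)-2Cx\,\id\ge c\,x^N\Theta .
\]
For $x_0\le x\le\frac12$ we have
$\Lambda^{\rm rem}=\Lambda+\frac w{1-w}D$, which tends to $\Lambda$ uniformly as
$m\to\infty$. So if $m$ is large, $\Lambda^{\rm rem}(x)\in\fK^\circ$ on this
interval too.

Thus all the families on the right of \eqref{mix} satisfy the hypotheses of Lemma
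\ref{straight}. The claim now follows from Lemma \ref{closure} (ii).
\end{proof}

\section{Main results}\label{mainsec}

We can now solve Problems (I) and (II).

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp} and let $0<T<\infty$.
\begin{itemize}
\item[(i)] The semigroup $\Phi_t$ has a semibounded dilation on $[0,T]$ if and
only if $\cL$ is of Poisson type, that is,
\begin{equation}\label{cond}
\sum_kL_k^*L_k\in\Span\{I,L_k,L_k^*\}.
\end{equation}
\item[(ii)] It has a semibounded dilation on $[T,\infty)$ if and only if it has a
faithful stationary state.
\item[(iii)] It has a semibounded dilation on $[0,\infty)$ if and only if it has
a faithful stationary state and \eqref{cond} holds.
\end{itemize}
In each case the state of the environment can be chosen to be pure.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma \ref{criterion} and Theorems \ref{logthm}
and \ref{khalfin}. To prove sufficiency we pass to the interaction picture,
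\[
\Lambda_t=\Phi_t\circ U_{-t}.
\]
By Lemma \ref{dilate}, it is enough to find a programmable family which starts at
$\id$ and coincides with $\Lambda_t$ on the interval in question. Since
$x(t)\sim t/2$ as $t\downarrow0$, the bounds \eqref{twobounds} may be checked with
$t$ in place of $x$.

(i). By Lemma \ref{criterion} we may use a representation \eqref{gkls} with
$A=\gamma I$. Then $G=-iH-\frac\gamma2I$. By Lemma \ref{kraus} in Appendix
\ref{app},
\[
\cK(\Lambda_t)=\cK(\Phi_t)\,e^{itH}=\cA,\qquad t>0,
\]
where the subspace $\cA$ contains $I$ and does not depend on $t$. Take $\cM=\cA$.
Then $\Lambda_t\in\fK^\circ$ for $0<t<\infty$.

The first term of the series \eqref{dyson} is $e^{-\gamma t}U_t$, and the other
terms are completely positive. Therefore
\begin{equation}\label{b1}
\Lambda_t\ge e^{-\gamma t}\,\id\ge(1-\gamma t)\,\id .
\end{equation}
The form $\Lambda_t[\cdot,\cdot]$ on the dual space of $\cM$ is real-analytic in
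$t\in\bbR$ and positive definite for $t>0$. Its determinant thus vanishes at
$t=0$ to at most a finite order. Its eigenvalues are bounded near $t=0$, so the
smallest one is bounded below by a multiple of a power of $t$. Hence, for some
$c>0$ and $N\ge1$,
\begin{equation}\label{b2}
\Lambda_t\ge c\,t^N\Lambda_1\quad\text{for small }t\ge0.
\end{equation}
By \eqref{b1} and \eqref{b2}, Theorem \ref{program} applies to the family
$\Lambda_{\min\{t,T\}}$, $0\le t\le\infty$.

(ii). By Lemma \ref{faithful} in Appendix \ref{app}, the limit
$\Lambda_\infty=\lim_{t\to\infty}\Lambda_t$ exists, and the channels $\Lambda_t$,
$0<t\le\infty$, have a common Kraus space $\cM$ containing $I$. Replace
$\Lambda_t$ for $0\le t\le T$ by
\[
\Big(1-\frac tT\Big)\id+\frac tT\,\Lambda_T .
\]
The resulting family satisfies the hypotheses of Theorem \ref{program} with
$\Theta=\Lambda_T$ and $N=1$.

(iii). Use again a representation with $A=\gamma I$. Lemma \ref{faithful} holds
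for every representation \eqref{gkls}. It shows that $\Lambda_t$ is continuous on
$[0,\infty]$ and belongs to $\fK^\circ$ for $0<t\le\infty$, with $\cM=\cA$ as in
(i). The bounds \eqref{b1} and \eqref{b2} hold as before. So Theorem
\ref{program} applies to $\Lambda_t$ itself.
\end{proof}

\begin{remark}\label{infinite}
Unless $\cL$ is a commutator, no dilation on $[0,T]$ has finite mean energy in
all the initial states. This is the usual Zeno argument (cf.\
\cite[Sec.~15.1]{MT}). Suppose that $\int|\lambda|\,d\mu(\lambda)$ is finite. By
dominated convergence,
$\|(e^{-it\bbH}-I)(\psi\otimes\Omega)\|^2=o(t)$ for every $\psi$. Hence
$\|v_\ell(t)\|^2=o(t)$ whenever $\ell(I)=0$. By \eqref{Lform} and \eqref{gram},
all the $L_k$ are then scalars.
\end{remark}

\part{Applications}

\section{The standard models of relaxation and dephasing}\label{appl}

In this section a semigroup is called {\it admissible} if it has a semibounded
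dilation on $[0,\infty)$. We first show that this is the typical case.

\begin{corollary}\label{generic}
If $\Span\{I,L_k\}=\bbM$, then $\Phi_t$ is admissible. In particular, the
generators of admissible semigroups contain an open dense subset of the cone of
all Lindblad generators.
\end{corollary}

\begin{proof}
Condition \eqref{cond} is obvious. By Lemma \ref{kraus}, $\cK(\Phi_1)=\bbM$, so
$\Phi_1(\rho)\ge c\,(\tr\rho)I$ for all $\rho\ge0$ and some $c>0$. Hence every
stationary state is faithful. The hypothesis means that the form $\cL[\ell,\ell]$
is positive definite on the functionals with $\ell(I)=0$. This is an open
condition, and it holds after adding an arbitrarily small multiple of the
depolarizing generator.
\end{proof}

For a two-level system the classification is explicit. Below $\sigma_x$,
$\sigma_y$, $\sigma_z$ are the Pauli matrices and
$\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$.

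\begin{corollary}\label{qubit}
Let $d=2$. Then $\Phi_t$ is admissible if and only if either $\cL(I)=0$, or
$\cS=\bbM$ and there is a faithful stationary state.
\end{corollary}

\begin{proof}
We may assume that the $L_k$ are traceless. Then
$L_kL_k^*+L_k^*L_k=\tr(L_k^*L_k)I$, whence $\cL(I)=(\tr A)I-2A$. So $\cL(I)=0$ if
and only if $A$ is a scalar. In that case both conditions of Theorem \ref{main}
(iii) hold.

If $\cS=\bbM$, then \eqref{cond} is automatic. If $\cS\ne\bbM$, then in a suitable
basis all the $L_k$ lie in $\Span\{\sigma_x,\sigma_y\}$, and
$A\in\Span\{I,\sigma_z\}$. In this case \eqref{cond} holds only if $A$ is a scalar.
\end{proof}

Consider, for instance, the Bloch equations, where $H$ is a multiple of
$\sigma_z$ and
\[
L_1=\sqrt{\gamma_-}\,\sigma_-,\qquad L_2=\sqrt{\gamma_+}\,\sigma_+,\qquad
L_3=\sqrt{\gamma_0}\,\sigma_z,\qquad \gamma_->\gamma_+\ge0 .
\]
The relaxation times are given by $1/T_1=\gamma_-+\gamma_+$ and
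$1/T_2=1/(2T_1)+2\gamma_0$. The stationary state is faithful exactly when
$\gamma_+>0$, and $\cS=\bbM$ exactly when $\gamma_0>0$. Therefore {\it the Bloch
semigroup is admissible if and only if the temperature is not zero and
$T_2<2T_1$}. If $T_2=2T_1$, there is no semibounded dilation on any interval
$[0,T]$.

The example of \cite{BF} does not extend to dephasing by an observable with more
than two values.

\begin{corollary}
Let $\cL(\rho)=-\frac12[L,[L,\rho]]$ with $L=L^*$. Then $\Phi_t$ is admissible if
and only if $L$ has at most two distinct eigenvalues.
\end{corollary}

\begin{proof}
The state $I/d$ is stationary, and \eqref{cond} reads $L^2\in\Span\{I,L\}$.
\end{proof}

If only the populations are prescribed, the early-time obstruction disappears.

\begin{corollary}
Let $p_{ij}(t)$ be the transition probabilities of a continuous-time Markov chain
on $\{1,\dots,d\}$. A reduced dynamics \eqref{red} with $\bbH$ bounded from below
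and
\[
(\Phi_t(e_ie_i^*)e_j,e_j)=p_{ij}(t),\qquad t\ge0,\quad 1\le i,j\le d,
\]
exists if and only if the chain has no transient states.
\end{corollary}

\begin{proof}
Write the generator of the chain as $\gamma(P-I)$ with a stochastic matrix $P$.
Put $\Psi(\rho)=\sum_{i,j}P_{ij}(\rho e_i,e_i)\,e_je_j^*$ and
$\cL=\gamma(\Psi-\id)$. If there are no transient states, the chain has a strictly
positive stationary distribution, and Theorem \ref{main} (iii) applies. If $i$ is
transient, then $p_{ii}(t)$ decays exponentially. The last paragraph of the proof
of Theorem \ref{khalfin}, with $Q=e_ie_i^*$, gives $\spec(\bbH)=\bbR$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{logthm} involves only finitely many matrix elements, so
it can also be used when $d=\infty$. Take the damped harmonic oscillator, with
$H$ a multiple of $a^*a$, $L_1=\sqrt{\gamma_-}\,a$, $L_2=\sqrt{\gamma_+}\,a^*$ and
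$\gamma_->\gamma_+\ge0$. The matrix elements of $\Phi_t$ in the Fock basis
$\{e_n\}$ are smooth in $t\ge0$. Choose
\[
\ell(X)=(Xe_1,e_1)-(Xe_0,e_0),\qquad m(X)=(Xe_0,e_0).
\]
Then $\ell$ vanishes on $I$, $a$ and $a^*$, while $\ell(A)=\gamma_-+\gamma_+\ne0$.
So this semigroup has no semibounded dilation on $[0,T]$, whatever the
temperature.
\end{remark}

\subsection{Discussion}
Condition \eqref{cond} has a direct meaning. It says that the evolution can be
unravelled into jumps whose total rate does not depend on the state. By
\eqref{stable}, jumps at a finite rate into a continuum bounded from below shift
the energy by a logarithmically divergent amount proportional to that rate. The
shift is invisible precisely when it can be made the same for all the states.

Theorem \ref{main} concerns the identity \eqref{red} with an arbitrary
environment, described by a density operator. We do not claim that the
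environment can be a linearly coupled Bose field, or that the dilation reproduces
Markovian multi-time correlations. The construction gives no upper bound on the
energy tails, which must be heavy by Remark \ref{infinite}. We also do not obtain
a classification for $d=\infty$.

\appendix

\section{Kraus spaces of a semigroup}\label{app}

The facts below belong to the standard structure theory of quantum dynamical
semigroups (cf.\ \cite{Dav,Fri}). We prove them in the form used above.

\begin{lemma}\label{kraus}
Assume Hypothesis \ref{hyp}. Let $\cA$ be the algebra generated by $I$ and the
matrices $L_k(s)=e^{sG}L_ke^{-sG}$, $s\in\bbR$. Then
$\cK(\Phi_t)=\cA\,e^{tG}$ for all $t>0$.
\end{lemma}

\begin{proof}
The Dyson expansion gives
\begin{equation}\label{dyson}
\Phi_t(\rho)=\sum_{n\ge0}\ \sum_{k_1,\dots,k_n}\
\int_{0<s_1<\dots<s_n<t}K\rho K^*\,ds_1\cdots ds_n,
\end{equation}
where $K=L_{k_1}(s_1)\cdots L_{k_n}(s_n)\,e^{tG}$, and the term with $n=0$ is
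$e^{tG}\rho\, e^{tG^*}$. Thus $\Phi_t[\ell,\ell]=0$ if and only if every function
$\ell(K)$ vanishes on the corresponding simplex. These functions are entire in
$s_1,\dots,s_n$. So this happens if and only if $\ell$ vanishes on $\cA\,e^{tG}$.
\end{proof}

\begin{lemma}\label{faithful}
Assume Hypothesis \ref{hyp} and suppose that there is a faithful stationary state
$\rho_*$. Then $\Lambda_t=\Phi_t\circ U_{-t}$ converges to a channel
$\Lambda_\infty$ as $t\to\infty$. The channels $\Lambda_t$, $0<t\le\infty$, all
have the same Kraus space, and this space contains $I$.
\end{lemma}

\begin{proof}
We work with the dual maps, marked by $\dagger$. Let $\cN$ be the span of the
eigenvectors of $\cL^\dagger$ with purely imaginary eigenvalues, and let $\Pi$ be
the corresponding spectral projection. Since the semigroup is bounded,
$\Phi_t^\dagger(X-\Pi X)\to0$ for every $X$.

{\it Step 1.} Suppose that $\cL^\dagger X=i\theta X$, $\theta\in\bbR$. Then
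\[
\cL^\dagger(X^*X)=\cL^\dagger(X^*X)-\cL^\dagger(X^*)X-X^*\cL^\dagger(X)
=\sum_k[L_k,X]^*[L_k,X].
\]
The left side has zero expectation in the faithful state $\rho_*$, so
$[L_k,X]=0$. The same applies to $X^*$. Hence $X$ commutes with all $L_k$ and
$L_k^*$, and $\cL^\dagger X=i[H,X]$.

It follows that a product of two such eigenvectors is again an eigenvector with a
purely imaginary eigenvalue, or zero. So $\cN$ is a unital $*$-algebra, and
$\Phi_t^\dagger(X)=e^{itH}Xe^{-itH}$ on $\cN$. Therefore the map
\[
\Lambda_t^\dagger(X)=e^{-itH}\Phi_t^\dagger(X)e^{itH}
\]
fixes $\cN$ pointwise and converges to $\Pi$. We put $\Lambda_\infty^\dagger=\Pi$.

{\it Step 2.} Let $K_a$ be Kraus operators of $\Lambda_t$, $0<t\le\infty$. For
$X\in\cN$,
\[
\sum_a[X,K_a]^*[X,K_a]=\Lambda_t^\dagger(X^*X)-\Lambda_t^\dagger(X^*)X
-X^*\Lambda_t^\dagger(X)+X^*X=0 .
\]
Thus $\cK(\Lambda_t)$ is contained in the commutant $\cN'$. In particular,
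$\Pi(XZX')=X\Pi(Z)X'$ for $X,X'\in\cN$ and $Z\in\bbM$.

{\it Step 3.} We show that $\cK(\Lambda_\infty)=\cN'$. Decompose
$\bbC^d=\bigoplus_i\bbC^{n_i}\otimes\bbC^{m_i}$ in such a way that $\cN$ consists
of the matrices $\bigoplus_iX_i\otimes I$ and $\cN'$ of the matrices
$\bigoplus_iI\otimes Y_i$.

By Step 2, $\Pi$ annihilates the off-diagonal blocks. Also by Step 2, it maps a
matrix $I\otimes Y$ in the $i$-th block to an element of $\cN\cap\cN'$ in the same
block, that is, to a scalar there. Hence, in the $i$-th block,
\[
\Pi(X\otimes Y)=\tr(\rho_iY)\,X\otimes I
\]
for some density matrix $\rho_i$.

The quantity $\tr(\rho_*\Phi_t^\dagger(Z-\Pi Z))$ is constant in $t$ and tends to
zero, so $\tr(\rho_*\Pi Z)=\tr(\rho_*Z)$. Since $\rho_*$ is faithful, so is every
$\rho_i$. The matrices $I\otimes\rho_i^{1/2}e_ae_b^*$, taken over all the blocks,
are Kraus operators of $\Lambda_\infty$, and they span $\cN'$.

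{\it Step 4.} By Lemma \ref{kraus}, $\dim\cK(\Lambda_t)=\dim\cA$ for
$0<t<\infty$. This dimension is the rank of the form $\Lambda_t[\cdot,\cdot]$, and
the rank cannot increase in the limit. So $\dim\cN'\le\dim\cA$ by Step 3. Together
with Step 2, this gives $\cK(\Lambda_t)=\cN'$ for all $0<t\le\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKED} M. Beau, J. Kiukas, I. L. Egusquiza, A. del Campo,
{\it Nonexponential quantum decay under environmental decoherence},
Phys. Rev. Lett. {\bf 119} (2017), 130401.

\bibitem{BF} D. Burgarth, P. Facchi,
{\it Positive Hamiltonians can give purely exponential decay},
Phys. Rev. A {\bf 96} (2017), 010103(R).

\bibitem{BFH} D. Burgarth, P. Facchi, R. Hillier,
{\it Control of quantum noise: on the role of dilations},
Ann. Henri Poincar\'e {\bf 24} (2023), 325--347.

\bibitem{Choi} M.-D. Choi,
{\it Completely positive linear maps on complex matrices},
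Linear Algebra Appl. {\bf 10} (1975), 285--290.

\bibitem{Dav} E. B. Davies, {\it Quantum Theory of Open Systems},
Academic Press, London, 1976.

\bibitem{vE} F. vom Ende,
{\it Quantum-dynamical semigroups and the church of the larger Hilbert space},
Open Syst. Inf. Dyn. {\bf 30} (2023), 2350003.

\bibitem{Fri} A. Frigerio,
{\it Stationary states of quantum dynamical semigroups},
Comm. Math. Phys. {\bf 63} (1978), 269--276.

\bibitem{GKS} V. Gorini, A. Kossakowski, E. C. G. Sudarshan,
{\it Completely positive dynamical semigroups of $N$-level systems},
J. Math. Phys. {\bf 17} (1976), 821--825.

\bibitem{Greg} M. Gregoratti,
{\it The Hamiltonian operator associated with some quantum stochastic evolutions},
Comm. Math. Phys. {\bf 222} (2001), 181--200.

\bibitem{HP} R. L. Hudson, K. R. Parthasarathy,
{\it Quantum Ito's formula and stochastic evolutions},
Comm. Math. Phys. {\bf 93} (1984), 301--323.

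\bibitem{KO} M. S. Keane, G. L. O'Brien, {\it A Bernoulli factory},
ACM Trans. Model. Comput. Simul. {\bf 4} (1994), 213--219.

\bibitem{Kh} L. A. Khalfin,
{\it Contribution to the decay theory of a quasi-stationary state},
Soviet Phys. JETP {\bf 6} (1958), 1053--1063.

\bibitem{Lin} G. Lindblad,
{\it On the generators of quantum dynamical semigroups},
Comm. Math. Phys. {\bf 48} (1976), 119--130.

\bibitem{MT} K. A. Makarov, E. Tsekanovski\u{\i},
{\it Representations of commutation relations in dissipative quantum mechanics},
arXiv preprint, January 2021.

\bibitem{NC} M. A. Nielsen, I. L. Chuang, {\it Programmable quantum gate arrays},
Phys. Rev. Lett. {\bf 79} (1997), 321--324.

\bibitem{Sinha} K. Sinha, {\it On the decay of an unstable particle},
Helv. Phys. Acta {\bf 45} (1972), 619--628.

\bibitem{Wil} D. N. Williams,
{\it Difficulty with a kinematic concept of unstable particles: the Sz.-Nagy
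extension and the Matthews--Salam--Zwanziger representation},
Comm. Math. Phys. {\bf 21} (1971), 314--333.

\end{thebibliography}

\end{document}
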